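# Exact Long-Term Kurtosis of Vector Manakov Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-term intensity variance of two weakly perturbed plane waves in the focusing and defocusing Manakov systems. For a large periodic window and weak noise, we prove that it is the minimum of a Dirichlet integral fixed by the modulation instability of the background. The proof starts from the wave equation and assumes neither random phases nor a soliton gas model. For equal amplitudes $a$ and frequencies $\pm q$, the focusing kurtosis is $2-q^2/a^2$ when $q\le a/2$. The defocusing kurtosis is an explicit algebraic function of $q/a$ that increases from $1$ to $5/4$. It has a third-order singularity at the border of existence of rational rogue waves, and it is larger where these waves do not exist.

## I. Introduction

Rogue waves (RWs) are identified by comparing rare high amplitude events with the field around them. A theory of RWs therefore needs the statistics of that field. The standard indicator, in both optics and hydrodynamics, is the kurtosis: the normalized fourth moment of the amplitude.

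For the scalar focusing nonlinear Schrödinger equation, simulations show that noise-driven modulation instability (MI) raises the kurtosis from 1 to 2 [1]. The final state is well modeled by a bound-state soliton gas [2]. Congy et al. derived the value 2 within that model [3]. Congy and El recently obtained intensity distributions for slowly varying inputs, assuming a soliton gas resolution conjecture [4].

Coupled waves behave differently. The Manakov system [5] has vector RW solutions in both the focusing [6] and defocusing [7] regimes, the latter being tied to baseband MI. Its linear instabilities [8,9] and breathers [10] are known in detail. Mančić et al. [11] studied its long-term statistics numerically and fitted the wave heights with generalized Gamma distributions. They found little dependence on the type of perturbation or on the presence of baseband MI, and called for more sensitive statistical measures. To our knowledge, no analytical value of the long-term kurtosis has been available for two waves of different frequencies.

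In this paper we obtain that value for all amplitudes and frequencies and for both signs of the nonlinearity. The main tool is the growth exponent of Floquet solutions. Its harmonicity is in the spirit of Johnson and Moser [12], and for finite-gap solutions it is the imaginary part of the quasi-energy [13]. The splitting of spectral double points by a small perturbation underlies the scalar RW theory of Grinevich and Santini [14]. Dirichlet integrals have previously been used to express conserved quantities [15,16], whereas the variance studied here is not conserved. The key step is to show that the many split double points glue two sheets of the spectral curve together.

The model is introduced in Section II. The general result is stated and proved in Section III and evaluated in Section IV. Section V contains the conclusions.

## II. The model equations

For $u=(u^{(1)},u^{(2)})^T$, the Manakov system reads

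$$iu_z+u_{tt}-2s|u|^2u=0,\tag{1}$$

with $s=-1$ (focusing) or $s=1$ (defocusing). The field has period $L$ in $t$, and the input is

$$u^{(j)}(t,0)=(a_j+v_j(t))e^{iq_jt},\qquad a_j>0,\quad q_1=-q_2=q\ge0.\tag{2}$$

We put $n=a_1^2+a_2^2$ and $\omega=2\pi/L$, and take $q\in\omega\mathbb Z$. The noise is

$$v_j=\varepsilon L^{-1/2}\sum_{k\in\omega\mathbb Z}f(k)\gamma_{jk}e^{ikt}.\tag{3}$$

The $\gamma_{jk}$ are independent standard complex Gaussians, and $f$ is continuous, positive and decays faster than any power. The solution is then smooth and global. We write $\langle\cdot\rangle$ for the mean over $t$, $\|u\|=\langle|u|^2\rangle^{1/2}$, and $D=-i\partial_t$.

Equation (1) is the compatibility condition of $D\Psi=M\Psi$ and $\Psi_z=N\Psi$, where $\Psi=(\psi,\chi)\in\mathbb C\times\mathbb C^2$ and

$$M=\begin{pmatrix}\lambda&-su^T\\u^*&0\end{pmatrix},\qquad N=\begin{pmatrix}-i(\lambda^2+s|u|^2)&s(i\lambda u+u_t)^T\\u_t^*-i\lambda u^*&isu^*u^T\end{pmatrix}.\tag{4}$$

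These equations imply $i\psi_z=(D^2+2s|u|^2)\psi$.

Let $p=\xi+i\eta$ lie in the upper half-plane $\mathbb H$. On the unperturbed background, $\psi\propto e^{ipt}$ is a solution when $\lambda=\lambda_0(p)$. We define

$$\lambda_0(p)=p+s\sum_j\frac{a_j^2}{p-q_j},\qquad\beta(p)=\sum_j\frac{a_j^2}{|p-q_j|^2}.\tag{5}$$

For $p'=p+k$ with $k$ real,

$$\lambda_0(p')-\lambda_0(p)=k\Big[1-s\sum_j\frac{a_j^2}{(p-q_j)(p'-q_j)}\Big],\qquad\operatorname{Im}\lambda_0=\eta(1-s\beta).\tag{6}$$

We call $(p,p')$ an *unstable pair* if $k\neq0$ and the bracket vanishes. Such a pair describes an MI sideband with frequency $k$ and gain $2\eta|k|$ [8,9].

Let $\Gamma\subset\mathbb H$ be the curve on which the bracket vanishes for some real $k$, including $k=0$. By (6) and the Cauchy–Schwarz inequality, $\beta(p)=\beta(p')\ge1$ there. Hence $\Gamma$ is bounded.

## III. Statistics of the Manakov high amplitude events

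We measure the intensity fluctuations by

$$V(z)=\langle|u|^4\rangle-\langle|u|^2\rangle^2,\qquad V_Z=\frac1Z\int_0^ZV(z)\,dz.\tag{7}$$

Call a real function $g$ on $\mathbb H\cup\mathbb R$ *admissible* if it is bounded, has a finite Dirichlet integral, and has the following properties apart from finitely many points. It is continuous, it vanishes on $\mathbb R$, and

$$\operatorname{Im}p^2+g(p)=\operatorname{Im}p'^2+g(p')\quad\text{for every unstable pair.}\tag{8}$$

**Theorem 1.** *Let $L\to\infty$ with $\varepsilon\le L^{-25}$ and $\log(1/\varepsilon)=o(L)$. Then $\liminf_{Z\to\infty}V_Z$ and $\limsup_{Z\to\infty}V_Z$ both converge in probability to*

$$V_*=\frac1{2\pi}\min_{g\ \mathrm{admissible}}\int_{\mathbb H}|\nabla g|^2\,d\xi\,d\eta.\tag{9}$$

*The minimizer is unique and is harmonic off $\Gamma$. In its expansion at infinity, with $p=re^{i\theta}$, the coefficient of $r^{-2}\sin2\theta$ is $-V_*$.*

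Since the power is conserved, the long-term kurtosis is $\kappa=1+V_*/n^2$. It does not depend on the noise spectrum, and it exceeds 1 exactly when the background is unstable.

### A. Noise and spectral curve

Below, $c$ and $C$ are positive constants independent of $L$. Put $\nu=\varepsilon L\le L^{-24}$ and $\hat v_j(k)=\langle v_je^{-ikt}\rangle$. We use only two properties of the noise:

$$\|v\|_{C^1}\le\nu,\qquad|J(p,p')|\ge\nu L^{-3},\qquad J=\sum_ja_j\Big[\frac{\hat v_j(k)}{p-q_j}+\frac{\hat v_j(-k)^*}{p'-q_j}\Big].\tag{10}$$

The second is required for all unstable pairs with $k\in\omega\mathbb Z$.

Both hold with probability tending to one. Indeed, $\mathbb E\|v\|_{C^1}=O(\varepsilon L^{1/2})$. Each of the $O(L)$ numbers $J$ is a complex Gaussian with variance at least $c\varepsilon^2/L$, so it violates (10) with probability $O(L^{-3})$. From now on we consider an arbitrary sequence of inputs obeying (10).

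Conservation of $\|u\|^2$ and $\|u_t\|^2+s\langle|u|^4\rangle$ gives $\|u_t\|^2\le C+V(z)$. Also $V(z)\le\|u\|^2\max_t|u|^2$ and $\max_t|u|^2\le\|u\|^2+2L\|u\|\|u_t\|$. Hence

$$U:=\sup_{t,z}|u|\le CL,\qquad\|u_t\|\le CL,\qquad V(z)\le CL^2.\tag{11}$$

For each $L$, fix a sequence $Z\to\infty$ along which $V_Z$ converges, and call the limit $V$. We must show that $V\to V_*$.

Let $\mathcal M(\lambda,z)$ be the monodromy matrix of $D\Psi=M\Psi$. Its eigenvalues, the multipliers, are independent of $z$. Let $X$ be the Riemann surface of points $(p\bmod\omega,\lambda)$ such that $p\in\mathbb H$ and $e^{ipL}$ is a multiplier. We use two descriptions of $X$ at $z=0$.

*Fixed $\lambda$.* Replace $\chi_j$ by $e^{iq_jt}\chi_j$. The exponents $p$ are then the periodic eigenvalues of $M_0-D+O(\nu)$, where

$$M_0=\begin{pmatrix}\lambda&-sa^T\\a&\operatorname{diag}(q_1,q_2)\end{pmatrix},\qquad a=(a_1,a_2)^T.$$

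The eigenvalues of $M_0$ are the roots of $\lambda_0(p)=\lambda$, together with $0$ if $q=0$. On compact sets where they are distinct, $M_0$ is uniformly diagonalizable. Following the multipliers along $\tau v$, $0\le\tau\le1$, shows that the exponents differ from these eigenvalues by $O(\nu)$ modulo $\omega$. In particular, the multipliers are simple outside a discrete set of $\lambda$.

*Fixed $p$.* Write $(\psi,\chi)=e^{ipt}(\varphi_0,\varphi_1)$ and eliminate $\varphi_1$. Then $\lambda$ is an eigenvalue of the constrained KP operator [17]

$$\mathcal L(p)=D+p+su^T(D+p)^{-1}u^*.$$

In the Fourier basis, this is a diagonal operator with entries $\lambda_0(p+k)$, $k\in\omega\mathbb Z$, plus an operator of norm $O(\nu/\eta)$. Thus every point of $X$ has a representative $p$ with

$$\lambda=\lambda_0(p)+O(\nu/\eta).\tag{12}$$

If $\lambda_0(p)$ is separated from the other entries by much more than $\nu/\eta$, this eigenvalue $\lambda(p)$ is unique, simple and holomorphic [18].

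### B. The growth exponent

**Lemma 1.** *Along a subsequence of $Z$, the exponent $Z^{-1}\log|\Psi(0,Z)|$ of the Floquet solution converges in $L^1_{\rm loc}(X)$ to a harmonic function $h$. The harmonic function $b=s(\eta-\operatorname{Im}\lambda)$ is nonnegative on $X$, and*

$$|h|\le C(1+|\lambda|^2+\sqrt V),\qquad|h-2\eta\operatorname{Re}\lambda|\le2U\sqrt{\eta b}.\tag{13}$$

*Proof.* Let $T(Z)$ propagate $\Psi(0,z)$ from $z=0$ to $z=Z$. Transfer matrices in $t$ over one period are bounded independently of $z$, because $U<\infty$. So, for every $t$,

$$\log|T^{\pm1}|\le\int_0^Z|N(t,z)|\,dz+O_{L,\lambda}(1).$$

Averaging over $t$ gives local boundedness of the exponents and the first estimate in (13).

Choose locally holomorphic, nonvanishing right and left eigenvectors $x,y$ of $\mathcal M(\lambda,0)$. The functions $Z^{-1}\log|Tx|$ and $Z^{-1}\log|yT^{-1}|$ are subharmonic and locally bounded, so they converge along a subsequence. At a simple multiplier, $|Tx||yT^{-1}|$ equals $|yx|$ times the norm of a spectral projector of $\mathcal M(\lambda,Z)$. That norm lies between 1 and a constant independent of $Z$. The two limits therefore sum to zero, and both are harmonic.

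The identity $(|\psi|^2-s|\chi|^2)_t=-2\operatorname{Im}\lambda\,|\psi|^2$ gives $b=\eta\|\varphi_1\|^2/\|\varphi_0\|^2$. The Schrödinger equation for $\psi$ gives

$$\partial_z\log\|\varphi_0\|=2\eta\operatorname{Re}\langle\varphi_0^*(D+p)\varphi_0\rangle/\|\varphi_0\|^2.$$

Inserting $(D+p)\varphi_0=\lambda\varphi_0-su^T\varphi_1$ proves the second estimate. ∎

Wherever $\lambda(p)$ is defined, put $H(p)=h(p,\lambda(p))$ and $G=H-\operatorname{Im}p^2$. Set $\delta=L^{-7}$ and $R=L^5$, and fix $R_0$ so that $\beta\le1/4$ for $|p|\ge R_0$.

For such $p$, Eq. (6) separates $\lambda_0(p)$ from the other entries. The separation is at least $\omega/2$ if $\beta(p')\le1$, and at least $3\eta/4$ otherwise. Hence $H$ is defined on the *outer sheet* $|p|\ge R_0$, $\eta\ge\delta$.

**Lemma 2.** *We have $V\le C$. For each fixed $r\ge2R_0$,*

$$G_2(r):=\frac2\pi\int_0^\pi G(i\delta+re^{i\theta})\sin2\theta\,d\theta=-\frac V{r^2}+O(1/L).\tag{14}$$

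*Proof.* On the outer sheet with $|p|\le3R$, we have $\lambda-p=O(1/|p|)$. Also $b=\eta\beta+O(\nu/\eta)\le C\eta/|p|^2$, because $\nu\le\delta^2/R^2$. By (13),

$$|G|\le CL\eta/|p|.\tag{15}$$

A sharper estimate holds for $\eta\ge C_1L$ with $C_1$ large. The ratio $m=\chi/\psi$ obeys

$$(D+\lambda)m=u^*+s(u^Tm)m.$$

The operator $(D+\lambda)^{-1}$ has norm at most $1/\operatorname{Im}\lambda$ in both $L^\infty$ and $L^2$. For $\operatorname{Im}\lambda\ge4U$, the contraction principle gives a periodic solution with $|m|\le1$. The difference $e=m-u^*/\lambda$ satisfies $(D+\lambda)e=-Du^*/\lambda+s(u^Tm)m$. By (11),

$$\|e\|\le CL/(|\lambda|\operatorname{Im}\lambda).$$

The corresponding Floquet solution has $D\psi/\psi=w:=\lambda-su^Tm$, with exponent $\langle w\rangle=\lambda+O(1/|\lambda|)$. Brouwer's theorem gives a $\lambda$ with $\langle w\rangle=p$ and $|\lambda-p|\le\omega/8$. By the separation of eigenvalues, it equals $\lambda(p)$ at every $z$. The Schrödinger equation now gives

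$$\partial_z\langle\log|\psi|\rangle=\operatorname{Im}\langle w^2\rangle=\operatorname{Im}p^2+\operatorname{Im}\langle(w-p)^2\rangle.$$

Substitute $u^Tm=|u|^2/\lambda+u^Te$, use (11), and average over $z$:

$$G=V\operatorname{Im}p^{-2}+O\big(L^3/(|p|^2\eta)\big).\tag{16}$$

For $r=R$ and $r=2R$, apply (16) where it is valid and (15) on the two remaining arcs, which have angle $O(L/R)$. This gives $G_2(r)=-V/r^2+O(L^4/R^3)$.

Since $G$ is harmonic, integration by parts in $\theta$ and (15) on $\eta=\delta$ give $(r\partial_r)^2G_2-4G_2=O(L\delta/r)$. Therefore

$$G_2=Ar^2+Br^{-2}+O(L\delta/r),\qquad2R_0\le r\le2R.$$

The values at $R$ and $2R$ yield $A=O(L^{-21})$ and $B=-V+O(1/L)$, which proves (14). Finally, (13) and (14) at $r=2R_0$ give $V\le C(1+\sqrt V)$. ∎

On compact subsets of $\mathbb H\setminus\Gamma$, the bracket in (6) stays away from zero uniformly in $k$. So $H$ is defined there, and it is harmonic and uniformly bounded. Pass to a subsequence of $L$ along which $V\to V_\infty$ and $H\to h_\infty$ locally uniformly.

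**Lemma 3.** *On bounded sets $|h_\infty|\le C\eta$, and at infinity $h_\infty=O(|p|^2)$.*

*Proof.* The second claim follows from (13). For the first, fix $R_1\ge2R_0$. Remove the part $|p|>R_1$ of the outer sheet from $X\cap\{\eta\ge\delta\}$. By (12), what remains is compact.

On its boundary $\eta=\delta$ we have $b=\delta\beta+O(\nu/\delta)$ and $|\lambda|\le C(1+\sqrt\beta)$. Hence (13) gives $|h|\le CL\sqrt\delta(1+b)$ there.

Near the semicircle $|p|=R_1$, the harmonic function $H$ is bounded, and it is $O(L\delta)$ on $\eta=\delta$. So $|H|\le C\eta+O(L\delta)$ on the semicircle.

Since $\eta$ and $b$ are harmonic, the maximum principle gives $|h|\le C\eta+CL\sqrt\delta(1+b)$ throughout. The claim follows because $L\sqrt\delta\to0$. ∎

### C. Gluing along the instability curve

Call $\lambda$ *exceptional* in any of the following cases:

1. $M_0$ has a multiple eigenvalue, or the difference of two eigenvalues has zero derivative.
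2. $\lambda=\infty$, or $\lambda$ is the image under $\lambda_0$ of a real limit point of $\Gamma$.
3. All three eigenvalues of $M_0$ have the same nonzero imaginary part.

There are finitely many exceptional values. Case 1 is a nontrivial algebraic condition. Case 2 is finite because $\Gamma$ is a semialgebraic curve. For case 3, setting $p=\lambda/3+x$ turns the characteristic polynomial into

$$x^3+(sn-q^2-\lambda^2/3)x-2\lambda^3/27+c_1\lambda+c_2,$$

with $c_1,c_2$ real. Three real roots force the nonreal number $\lambda$ to be imaginary. The constant term is then real for only finitely many $\lambda$.

Near an unstable pair $(p_1,p_2)$ over a nonexceptional $\lambda$, use $k=p_2(\lambda)-p_1(\lambda)$ as a complex coordinate on a small disc. The unstable pairs correspond to real $k$. Put $h_j=h_\infty(p_j)$.

**Lemma 4.** *The sum $h_1+h_2$ extends harmonically across real $k$, and locally $|h_1-h_2|\le C|\operatorname{Im}k|$.*

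*Proof.* Over the disc, $X$ has two points $P_j$ with exponents $p_j+O(\nu)$ and multipliers $\rho_j$. The sum $h(P_1)+h(P_2)$ is single-valued, harmonic and uniformly bounded. Its limit gives the first claim.

For the second, consider the holomorphic function

$$\Delta=\frac{(\rho_1-\rho_2)^2}{\rho_1\rho_2}=-4\sin^2\frac{L(k+O(\nu))}2.$$

Its zeros lie within $O(\nu)$ of the points $k_m\in\omega\mathbb Z$.

For $|k-k_m|\le\omega/4$, the eigenvalues $p_1$ and $p_2-k_m$ of $M_0-D$ are at distance at least $\omega/2$ from the others. Degenerate perturbation theory [18] reduces the problem to a holomorphic $2\times2$ matrix

$$\operatorname{diag}(p_1,p_2-k_m)+W(k).$$

Here $W=O(\nu)$, $W'=O(\nu L)$ near $k_m$, and $W$ equals its first-order term up to $O(\nu^2L)$.

The right and left eigenvectors of $M_0$ are $(1,a_j/(p-q_j))$ and $(1,-sa_j/(p-q_j))$, and their product is $\lambda_0'(p)$. At $k=k_m$, the first-order off-diagonal entries are therefore

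$$-sJ(p_1,p_2)/\lambda_0'(p_2),\qquad-sJ(p_2,p_1)/\lambda_0'(p_1).$$

By (10), $|W_{12}|$ and $|W_{21}|$ are at least $c\nu L^{-3}$ when $k-k_m=O(\nu)$.

The squared difference of the two eigenvalues is

$$\prod_\pm\Big(k-k_m+W_{22}-W_{11}\pm2i\sqrt{W_{12}W_{21}}\Big).$$

Each factor has derivative $1+o(1)$ and, by Rouché's theorem, one zero. So $\Delta$ has two simple zeros $k_\pm$ near $k_m$, separated by at least

$$\sigma=c\nu L^{-3}=e^{-o(L)}.$$

Moreover, $|\Delta|\asymp L^2|k-k_+||k-k_-|$ for $|k-k_m|\le\omega/4$. Away from these discs, $|\Delta|\asymp e^{L|\operatorname{Im}k|}$.

Let $d=|h(P_1)-h(P_2)|$. For $|k-k_\pm|<\sigma/2$, the difference $h(P_1)-h(P_2)$ is a bounded, odd, harmonic function of $\sqrt{k-k_\pm}$. The Schwarz lemma gives $d\le C/L$ on the smaller discs $|k-k_\pm|\le\sigma/L^2$.

Outside all these smaller discs, $d$ is subharmonic and $|\Delta|\ge c\sigma^2$. There the harmonic function

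$$E=L^{-1}\log\big(|\Delta|/c\sigma^2\big)$$

equals $|\operatorname{Im}k|+o(1)$ uniformly.

Take a real $k_0$ and a fixed small $r$. The function $\operatorname{Re}(k-k_0)^2+2r|\operatorname{Im}k|$ is nonnegative for $|k-k_0|\le r$, and at least $r^2$ on the boundary circle. The maximum principle therefore gives

$$d\le Cr^{-2}\big[\operatorname{Re}(k-k_0)^2+2rE\big]+o(1).$$

Choosing $k_0=\operatorname{Re}k$ yields $d\le C|\operatorname{Im}k|+o(1)$. ∎

### D. Proof of Theorem 1

By Lemma 3, $h_\infty$ has a sine expansion at infinity whose only growing terms are $r\sin\theta$ and $r^2\sin2\theta$. Subtract a multiple of $\eta$ to remove the first. This preserves Lemmas 3 and 4. By Lemma 2, $g=h_\infty-\operatorname{Im}p^2$ then decays at infinity, and its coefficient of $r^{-2}\sin2\theta$ is $-V_\infty$. By Lemma 4, it satisfies (8).

Let $w$ be a continuous function with finite Dirichlet integral that vanishes on $\mathbb R$ and takes equal values on unstable pairs. Suppose that it vanishes wherever $\lambda_0$ is near an exceptional value. Then

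$$\int_{\mathbb H}\nabla h_\infty\cdot\nabla w=0.\tag{17}$$

To see this, use a partition of unity in $\lambda$. Pieces away from $\Gamma$ contribute zero by harmonicity. Near a pair, conformal invariance turns the contribution into

$$\tfrac12\int\nabla(h_1+h_2)\cdot\nabla(w_1+w_2)+\tfrac12\int\nabla(h_1-h_2)\cdot\nabla(w_1-w_2).$$

The first integral vanishes because $h_1+h_2$ is harmonic. The second vanishes because $h_1-h_2$ is harmonic in each half-disc and $w_1=w_2$ on the diameter.

Any finite set of values of $\lambda$ can be removed by logarithmic cutoffs $\Theta_l(\lambda_0(p))$. These tend to 1 almost everywhere, their Dirichlet integrals tend to zero, and they are equal on pairs. Let $\Xi$ be a compactly supported cutoff equal to 1 near $\Gamma$. Taking $w=h_\infty\Theta_l^2\Xi^2$ in (17) gives

$$\int\Theta_l^2\Xi^2|\nabla h_\infty|^2\le4\int h_\infty^2|\nabla(\Theta_l\Xi)|^2\le C.$$

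Thus $g$ is admissible.

For any other admissible $\tilde g$, take $w=(\tilde g-g)\Theta_l$. Equation (17) also holds with $\operatorname{Im}p^2$ in place of $h_\infty$. Subtracting and letting $l\to\infty$ gives $\int\nabla g\cdot\nabla(\tilde g-g)=0$. Hence $g$ is the unique minimizer.

Finally, (17) justifies Green's formula for $h_\infty$ on large half-discs. With $g_0=\operatorname{Im}p^2$, it gives

$$\int_{|p|<r}|\nabla g|^2=\int_0^\pi\big(g_0\,\partial_rg-g\,\partial_rg_0+g\,\partial_rg\big)\,r\,d\theta\ \longrightarrow\ 2\pi V_\infty.$$

So $V_\infty=V_*$ for every subsequence. ∎

## IV. Results and discussion

We now take $a_1=a_2=a$, as in the examples of Ref. [11], and scale $a$ to 1 in the proofs. Let $h=\operatorname{Im}p^2+g$, where $g$ is the minimizer.

For an unstable pair, put $\zeta=(p+p')/2$ and $Y=\zeta^2+q^2-k^2/4$. The pair condition becomes

$$Y^2-2sY=4q^2\zeta^2,\qquad(Y-2q^2-s)^2=1+4sq^2+q^2k^2.\tag{18}$$

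When the last expression is nonnegative, $\zeta^2$ is real. Then $\zeta$ is imaginary, and we have a *mirror pair* $p'=-p^*$. Mirror pairs lie on the curve $F=0$, where

$$F=|p^2-q^2|^2+2s(|p|^2-q^2),\qquad\operatorname{Re}\lambda_0=\xi F/|p^2-q^2|^2.$$

By uniqueness, $h$ is odd under $p\to-p^*$. It therefore vanishes on both axes and on $F=0$.

Suppose that all pairs are mirror pairs. Let $Q$ be the unbounded component of $\{F>0\}$ in the first quadrant. Let $\Omega$ be holomorphic in $Q$, bounded on bounded sets and real on $\partial Q$. The maximum principle then gives the rule

$$\Omega=p^2+c_0+c_*p^{-2}+\dots\quad\Longrightarrow\quad h=\operatorname{Im}\Omega,\quad V_*=c_*.\tag{19}$$

We shall use the expansion

$$\Lambda:=\lambda_0^2=p^2+4s+4(1+sq^2)p^{-2}+\dots.\tag{20}$$

### A. High amplitude events in the focusing case

The half-plane capacity $\operatorname{hcap}\gamma$ of an arc is defined by the expansion $\Lambda+\operatorname{hcap}\gamma/\Lambda+\dots$ of the conformal map from $\mathbb H\setminus\gamma$ onto $\mathbb H$.

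**Theorem 2.** *For $s=-1$,*

$$\kappa=2-\frac{q^2}{a^2}\quad(q\le a/2),\qquad\kappa=2-\frac{q^2}{a^2}+\frac{\operatorname{hcap}\gamma}{8a^4}\quad(q\ge a),$$

*where $\gamma$ is the arc*

$$\Lambda=\frac{(Y+2a^2)(Y-q^2)^2}{q^2Y},\qquad Y=2q^2-a^2+iy,\quad0\le y\le a\sqrt{4q^2-a^2}.$$

*Proof.* For $q\le1/2$, all pairs are mirror pairs by (18). On the circle $|p|^2=1-q^2$ we have $F\le4q^2-1\le0$. So $Q$ lies outside this circle, away from the poles $\pm q$. On $\partial Q$, $\lambda_0$ is real or imaginary. Rule (19) applies with $\Omega=\Lambda$, and (20) gives $V_*=4(1-q^2)$.

For $q\ge1$, the other pairs have $Y=2q^2-1+iy$ with $0<|y|<\sqrt{4q^2-1}$. The three roots of $\lambda_0(p)=\lambda$ have sum $\lambda$ and product $-\lambda q^2$. Hence $\lambda=2\zeta(Y-q^2)/Y$, and (18) gives the stated $\Lambda$. Its imaginary part is $2y(1-q^2/|Y|^2)$, which is positive and increasing for $y>0$. So $\gamma$ is a simple arc from $\mathbb R$ to a critical value.

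The map $\lambda_0:\mathbb H\to\mathbb H$ has degree three and one critical value in the first quadrant. The preimage of this quadrant thus consists of a simple sheet and a double sheet. Since $F>0$ on the imaginary axis and on $(0,q)$, one component has both poles $q$ and $\infty$ on its boundary. It must be the double sheet. By continuity from the critical point, it contains all the pairs over $\gamma$.

Let $h_1\sim\operatorname{Im}\Lambda$ and $h_2$ be the two branches of $h$ on this component. Both vanish for real $\Lambda$. By Lemma 4, their sum is harmonic and their difference vanishes on $\gamma$. Therefore

$$h_1+h_2=\operatorname{Im}\Lambda,\qquad h_1-h_2=\operatorname{Im}(\Lambda+\operatorname{hcap}\gamma/\Lambda+\dots).$$

With (20), this gives $V_*=4(1-q^2)+\tfrac12\operatorname{hcap}\gamma$. ∎

At $q=0$ we recover the scalar value $\kappa=2$ of Refs. [1,3]. A frequency difference lowers it, down to $7/4$ at $q=a/2$. For the second focusing example of Ref. [11], $a=q=1$, we obtain $\kappa=1+\operatorname{hcap}\gamma/8$. Here $\gamma$ is the arc $-y^2(3+iy)/(1+iy)$, $0\le y\le\sqrt3$.

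### B. High amplitude events in the defocusing case

For equal amplitudes, baseband MI and rational RWs exist when $0<q^2<2a^2$ [7]. Beyond this border only passband MI remains.

**Theorem 3.** *Let $s=1$ and $\mu=\sqrt{1+4q^2/a^2}$. Then*

$$\kappa=\begin{cases}1+\dfrac{\mu^2+3}4-\dfrac{(\mu+3)^6}{1024(\mu+1)^2},&q^2\le2a^2,\\[3mm]\dfrac54-\dfrac{3a^2}{16q^2}-\dfrac{a^4}{64q^4},&q^2\ge2a^2.\end{cases}\tag{21}$$

*The kurtosis increases strictly with $q/a$, from $1$ to $5/4$. At the baseband border it equals $295/256$. Its first two derivatives are continuous there, and its third derivative jumps.*

*Proof.* For $q=0$ there are no unstable pairs, so $V_*=0$. For $q>0$, all pairs are mirror pairs by (18). With $x=p^2$, we have $\Lambda=x(x-q^2+2)^2/(x-q^2)^2$. Direct expansion gives

$$\Lambda-\Lambda_\pm=\frac{(x-c_\pm)^2(x-x_\pm)}{(x-q^2)^2},$$

where

$$\Lambda_\pm=\frac{(\mu\pm3)^3}{4(\mu\pm1)},\qquad c_\pm=q^2+1\pm\mu,\qquad x_\pm=\frac{(\mu\pm3)(\mu\mp1)^2}{4(\mu\pm1)}.$$

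For $q^2<2$, replace $(\Lambda_-,c_-,x_-)$ by $(0,q^2-2,0)$, which satisfies the same identity. In both cases,

$$0\le\Lambda_-<\Lambda_+,\qquad c_-<q^2<c_+,\qquad\max(0,q^2-2)\le x_-<x_+<q^2.$$

Define

$$\Omega=\frac12\Big[\Lambda-\frac{\Lambda_++\Lambda_-}2+\frac{(x-c_+)(x-c_-)}{(x-q^2)^2}\sqrt{(x-x_+)(x-x_-)}\Big],$$

with the root asymptotic to $x$ and cut along $[x_-,x_+]$. The last term is a square root of $(\Lambda-\Lambda_+)(\Lambda-\Lambda_-)$.

The interior of the cut lies in $\{F<0\}$, so $\Omega$ is real on the parts of $\partial Q$ that lie on the axes. On $F=0$ we have $\Lambda\le0\le\Lambda_-$, so $\Omega$ is real there too.

At $x=q^2$, the last term has a double pole opposite in sign to that of $\Lambda$. The conjugate expression, with the root reversed, therefore has a double pole. Its product with $\Omega$ is constant, so $\Omega$ is bounded there.

At infinity, $\Omega=\Lambda+\mathrm{const}-(\Lambda_+-\Lambda_-)^2/(16\Lambda)+\dots$. Equations (19) and (20) give

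$$V_*=\mu^2+3-(\Lambda_+-\Lambda_-)^2/16.$$

For $q^2\ge2$ we have $\Lambda_+-\Lambda_-=4\mu^3/(\mu^2-1)$, and (21) follows in both ranges.

The second branch is visibly increasing. On the first,

$$\frac{dV_*}{d\mu}=2\mu\Big[1-\frac{(\mu+3)^5}{128(\mu+1)^3}\Big].$$

The fraction equals 1 at $\mu=1$, decreases until $\mu=2$, and then increases to $243/256$ at $\mu=3$. So the derivative is positive for $1<\mu\le3$. Finally, the two expressions for $V_*$ differ by $\Lambda_-(2\Lambda_+-\Lambda_-)/16$, which has a triple zero at $\mu=3$. ∎

A circular Gaussian two-component field has $\kappa\ge3/2$. The defocusing kurtosis is therefore always below the Gaussian level. At fixed $a$, every background without rational RWs and with $q\ne0$ gives larger long-term fluctuations than every background with them. The existence of rational RWs is thus not an indicator of stronger long-term fluctuations.

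For the example $a=0.8$, $q=1$ of Ref. [11], Eq. (21) gives $\kappa\approx1.125$. By Cantelli's inequality, the long-term fraction of points with $|u|^2\ge(1+\tau)n$ is at most $(\kappa-1)/(\kappa-1+\tau^2)$. In this example, $|u|$ therefore exceeds twice its background value on less than $1.4\%$ of the domain.

For the example $a=1$, $q=0$ we find $\kappa=1$. In fact, energy conservation gives $V(z)\le C\nu^2$ for all $z$. The conserved power in the polarization orthogonal to the background is also $O(\nu^2)$. The significant heights of $0.5$–$0.7$ reported for this case in Ref. [11] thus cannot arise from smooth weak noise under Eq. (1). They suggest an input with large gradient energy, or a discretization effect.

## V. Conclusions

We have proved that the long-term intensity variance produced by weak noise in the Manakov system is given by the Dirichlet principle (9). The result holds for arbitrary background amplitudes and frequencies in both regimes. It is the same for all perturbations obeying (10), which makes the insensitivity to the seed observed in Ref. [11] exact for the variance. The kurtosis separates stable from unstable backgrounds without fitted parameters. In the defocusing case with equal amplitudes it also determines $q/a$, and hence whether the instability is baseband or passband.

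The result has three limitations. First, it concerns the fourth moment; the full height and return time distributions are not determined. Second, the limit $Z\to\infty$ is taken before $L\to\infty$, and the noise must decrease as a power of $L$. We have not optimized the exponent 25, and a fixed noise level on an infinite window is not covered. Third, for unequal amplitudes with $q\ne0$, and for the focusing range $a/2<q<a$, we have the variational formula (9) but no simpler expression.
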